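\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Prob}{\mathbb P}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\nm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Banach space with only the unavoidable proximinal subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subspace $H$ of a Banach space is proximinal if every point of the space has
a nearest point in $H$. Two kinds of subspace are always proximinal: those of
finite dimension, and the kernels of norm-attaining functionals. Answering a
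question of Singer, Read renormed $c_0$ so that no subspace of finite
codimension $n\ge2$ is proximinal.

We renorm $c_0$ so that the two unavoidable kinds are the \emph{only}
proximinal subspaces; thus infinite codimension is covered too. In the same
norm, a subspace of finite codimension $n$ admits best approximations in at
most $n$ directions of the quotient, which is the least possible number.

We also ask which spaces can be renormed as in Read's theorem. Every separable
space containing $L_1$ can. No space with the Radon--Nikod\'ym property can:
in such a space the generic subspace of each finite codimension is proximinal.
This answers in the negative the question of Kadets, L\'opez, Mart\'{\i}n and
Werner whether every nonreflexive separable space has such a renorming.
\end{abstract}

\section{Introduction.}

Singer \cite[Problem 2.1]{S} asked whether every infinite-dimensional Banach
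space has a proximinal subspace of codimension $2$. Read \cite{R} found a norm
on $c_0$ with no proximinal subspace of finite codimension $n\ge2$. Rmoutil
\cite{Rm} showed that the set $\NA(X)$ of norm-attaining functionals on Read's
space contains no two-dimensional subspace. Kadets, L\'opez, Mart\'{\i}n and
Werner \cite{KLMW} call any norm with this last property a \emph{Read norm}.
They put one on every subspace of $\ell_\infty$ containing $c_0$, and ask
\cite[Problem 5.1]{KLMW} whether every nonreflexive separable space has one.
The strongest example we know of is Mart\'{\i}n's \cite{M}. In his norm on
$c_0$, any \emph{three} pairwise non-proportional norm-attaining functionals
are linearly independent, so that a subspace of codimension $2$ admits best
approximations in at most two directions of the quotient.

Scalars are real throughout, and a \emph{line} is a one-dimensional subspace.
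A \emph{support functional} at $x\ne0$ is an $f$ with $\nm f=1$ and
$f(x)=\nm x$. We use two standard facts. If $x\neq0$ has least norm in the
coset $x+H$, then some support functional at $x$ vanishes on $H$. If $H$ is
proximinal and of finite codimension, then $H^\perp\subset\NA(X)$, because the
unit ball of $X$ maps onto the compact unit ball of $X/H$.

Here is the construction. Write $|\cdot|$ for the norm of $\ell_2$, $\Sph$ for
its unit sphere, and $\hat\xi=\xi/|\xi|$. Consider the odd polynomials with
rational coefficients, in finitely many coordinates, which are bounded by $1$
on the unit ball of $\ell_2$. Let $(\beta_n)$ list each of them infinitely
often, in such a way that $\beta_n$ involves only $\xi_1,\dots,\xi_n$. Put
\[
 K_n=(n!)^2,\qquad u_n(\xi)=\sum_{k=1}^n n^{-k}\xi_k .
\]
When $\gamma_1,\dots,\gamma_{n-1}>0$ have been chosen, let
\begin{equation}\label{growth}
 \Lambda_n=1+\Lip(\beta_n|_\Sph)+2K_n\sum_{k<n}\gamma_k^{-1},\qquad
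 L_n=n^{n+3}\Lambda_n^2,
\end{equation}
\[
 b_n(\xi)=\beta_n(\xi)+\frac1n\sin\bigl(L_nu_n(\xi)\bigr),\qquad
 \psi_n(\xi)=\xi_n\,b_n(\hat\xi),\quad \psi_n(0)=0 .
\]
The function $\psi_n$ is even and positively homogeneous, and it is smooth
away from $0$, with derivatives of each order bounded on $\Sph$. Choose
$M_n\ge M_{n-1}$ (where $M_0=1$) bounding $|\psi_n|$, $|\nabla\psi_n|$,
$\nm{\nabla^2\psi_n}$ and $|\nabla b_n|$ on $\Sph$, and also bounding
$\Lip(\nabla\psi_n|_\Sph)$. Set
\[
 \gamma_n=2^{-n-1}/M_n,\qquad w_n=\gamma_n/K_n .
\]
Thus $\sum\gamma_nM_n=\frac12$, and $(w_n)$ is decreasing and summable. Define
\begin{equation}\label{q}
 q(\xi)=|\xi|+\sum_{n=1}^\infty\gamma_n\psi_n(\xi).
\end{equation}
We shall see that $q$ is a norm on $\ell_2$. Finally, let $\nm\cdot_0$ be the
norm on $c_0$ whose unit ball is $B_{c_0}+B_{\ell_2}$, and put
\begin{equation}\label{norm}
 \nm x=\nm x_0+q\bigl((w_kx_k)_{k=1}^\infty\bigr)\qquad(x\in c_0).
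\end{equation}

\begin{thm}\label{main}
The norm \eqref{norm} is an equivalent, smooth, strictly convex norm on $c_0$.
The space $X=(c_0,\nm\cdot)$ has the following properties.
\begin{enumerate}
\item[(a)] A subspace of $X$ is proximinal if and only if it is
finite-dimensional or is the kernel of a norm-attaining functional (possibly
zero). Indeed, the norm restricts to a Read norm on every infinite-dimensional
closed subspace.
\item[(b)] Any family of nonzero, pairwise non-proportional, norm-attaining
functionals on $X$ is linearly independent. If $H$ is a closed subspace of
finite codimension $n$, the cosets which have an element of least norm lie on
at most $n$ lines of $X/H$.
\end{enumerate}
\end{thm}

Part (a) clearly cannot be improved, and neither can the number $n$ in (b).
For in any space of dimension at least $n$, we may choose unit vectors
$x_1,\dots,x_n$ with support functionals $f_1,\dots,f_n$ so that $f_i(x_j)=0$
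for $i<j$. Then $H=\bigcap\ker f_i$ has codimension $n$, the $x_i$ are
independent modulo $H$, and each has least norm in its coset.

The other two theorems concern the class of spaces which have a Read norm.

\begin{thm}\label{ext}
Suppose that countably many functionals separate the points of the Banach
space $X$.
\begin{enumerate}
\item[(a)] If $X$ contains a copy of $c_0$, it has an equivalent norm in which
support functionals at pairwise non-proportional points are always linearly
independent.
\item[(b)] If $X$ contains a copy of $L_1[0,1]$, it has an equivalent norm in
which the members of any one finite-dimensional subspace of $X^*$ are support
functionals at the points of only countably many lines.
\end{enumerate}
In both cases the norm is a Read norm, so there is no proximinal subspace of
finite codimension $n\ge2$.
\end{thm}

\begin{thm}\label{rnp}
Let $X$ be an infinite-dimensional Banach space with the Radon--Nikod\'ym
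property. For every $n$, the operators $T:X\to\R^n$ which are onto and have
proximinal kernel form a residual subset of $(X^*)^n$. Moreover $\NA(X)$
contains an infinite-dimensional subspace.
\end{thm}

The Radon--Nikod\'ym property is preserved by renorming. So neither $\ell_1$
nor the James space has an equivalent Read norm, and Problem 5.1 of
\cite{KLMW} has a negative answer. It was known that the method of \cite{KLMW}
does not apply to such spaces, and that $\NA(X)$ then contains the
\emph{rational} span of an independent sequence
\cite[Proposition 5.6]{KLMW}.

\begin{cor}
Let $X$ be infinite-dimensional, and either a space with an unconditional
basis or the Lipschitz-free space of a separable metric space. Then $X$ has an
equivalent Read norm if and only if it fails the Radon--Nikod\'ym property.
\end{cor}

\begin{proof}
A space with an unconditional basis either contains $c_0$ or is isomorphic to
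a separable dual \cite[1.b.4, 1.c.10]{LT}, and separable duals have the
Radon--Nikod\'ym property. A Lipschitz-free space which fails that property
contains $L_1$ \cite{AGPP}. Apply Theorems \ref{ext} and \ref{rnp}.
\end{proof}

We have not settled the case of separable spaces which fail the
Radon--Nikod\'ym property and contain neither $c_0$ nor $L_1$.

Several ideas below are borrowed. Adding a small term to the norm, and
studying its derivative along distant unit vectors, is Read's method. The
smoothing used in $\nm\cdot_0$ comes from \cite{DGS}, and the $u_n$ are a form
of Klee's overcomplete sequences \cite{Kl}. Placing the added functionals
transversally to the old norm-attaining ones, as in \S\ref{secext}, is the
idea of \cite{KLMW}. The covering of the bidual ball in \S\ref{secrnp} is
modelled on the work of Ghoussoub and Maurey \cite{GM}. We also mention
Bhattarai's recent renorming of $\ell_2$ \cite{B}, in which no two-dimensional
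subspace is Birkhoff--James orthogonal to a nonzero vector. Theorem
\ref{main}(a) requires a statement of a related kind for curves, in place of
subspaces; this is Lemma \ref{curve}.

\section{The derivative of the norm}

For $\xi\in\Sph$ write $G_k(\xi)=\gamma_k^{-1}\partial_kq(\xi)$. For $A>0$ let
$D_A$ be the closed set
\[
 D_A=\{\xi\in\Sph:|\xi_k|\le Aw_k\text{ for all }k\}.
\]

\begin{lemma}\label{lemq}
The function $q$ is an equivalent norm on $\ell_2$, of class $C^2$ away from
$0$. Its gradient satisfies $\nabla q(\xi)=\nabla q(\hat\xi)$ and is
$2$-Lipschitz on $\Sph$. For $\xi,\zeta\ne0$,
\begin{equation}\label{mono}
 \ip{\nabla q(\xi)-\nabla q(\zeta)}{\xi-\zeta}\ge
 \tfrac14(|\xi|+|\zeta|)\,|\hat\xi-\hat\zeta|^2 .
\end{equation}
For $\xi\in D_A$ and every $k$,
\begin{equation}\label{approx}
 |G_k(\xi)-b_k(\xi)|\le 2A/K_k .
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum\gamma_nM_n=\frac12$, the series \eqref{q} may be differentiated
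twice away from $0$, we have $\frac12|\xi|\le q(\xi)\le\frac32|\xi|$, and the
gradient has the stated properties.

Let $\xi\in\Sph$. By homogeneity the symmetric operator $\nabla^2\psi_n(\xi)$
kills $\xi$, so
\[
 |\ip{\nabla^2\psi_n(\xi)h}{h}|\le M_n\,|h-\ip h\xi\xi|^2 .
\]
The Hessian form of $|\cdot|$ at $\xi$ is exactly $|h-\ip h\xi\xi|^2$.
Therefore $q-\frac12|\cdot|$ is convex on every segment which misses $0$, and
by continuity it is convex. So $q$ is a norm. The gradient of a convex
function is monotone, so the left side of \eqref{mono} is at least
$\frac12\ip{\hat\xi-\hat\zeta}{\xi-\zeta}$, which equals the right side.

As $b_n$ involves only the first $n$ coordinates, for $\xi\in\Sph$ we have
\[
 \partial_kq(\xi)-\gamma_kb_k(\xi)
 =\xi_k+\sum_{n\ge k}\gamma_n\xi_n\,\partial_kb_n(\xi)
  -\xi_k\sum_{n\ge1}\gamma_n\xi_n\ip{\nabla b_n(\xi)}{\xi}.
\]
On $D_A$ the three terms on the right have modulus at most $Aw_k$,
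$\frac12Aw_k$ and $\frac12Aw_k$. Dividing by $\gamma_k$ gives \eqref{approx}.
\end{proof}

The next lemma is stated for a general space, because it is needed again in
\S\ref{secext}. Let $(X,\nm\cdot_0)$ be a Banach space, and let $(v_k)$ be a
bounded sequence in $X^*$ which separates points. Put
\begin{equation}\label{general}
 Wx=(w_kv_k(x))_{k=1}^\infty\in\ell_2,\qquad \nm x=\nm x_0+q(Wx).
\end{equation}
This is an equivalent norm, and it is smooth if $\nm\cdot_0$ is. For $x\ne0$,
\begin{equation}\label{inD}
 \widehat{Wx}\in D_A\quad\text{whenever}\quad A\ge\sup_k|v_k(x)|/|Wx| .
\end{equation}

\begin{lemma}\label{support}
Every support functional $f$ for the norm \eqref{general} at $x$ has the form
\begin{equation}\label{decomp}
 f=f^0+W^*\nabla q(Wx),
\end{equation}
where $f^0$ is a support functional for $\nm\cdot_0$ at $x$. If $f'$ is a
support functional at $x'$, then
\begin{equation}\label{mono2}
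 (f-f')(x-x')\ge\tfrac14(|Wx|+|Wx'|)\,\bigl|\widehat{Wx}-\widehat{Wx'}\bigr|^2 .
\end{equation}
In particular the norm is strictly convex.
\end{lemma}

\begin{proof}
For $y\in X$ and $h>0$,
\[
 f(y)\le\frac{\nm{x+hy}-\nm x}{h}\le\nm y_0+\frac{q(Wx+hWy)-q(Wx)}{h}.
\]
Letting $h\to0$, we see that the functional $f^0$ defined by \eqref{decomp}
satisfies $f^0\le\nm\cdot_0$. Also $f^0(x)=\nm x-q(Wx)=\nm x_0$. Now
\eqref{mono2} follows from \eqref{mono}, since $(f^0-f'^0)(x-x')\ge0$. If
$f=f'$, then \eqref{mono2} makes $x'$ a positive multiple of $x$; this is
strict convexity.
\end{proof}

\section{Oscillation of the derivative}

By \eqref{approx}, the distant coordinates of $\nabla q$ reproduce the
functions $b_n$. We use first their polynomial parts, and then their
oscillating parts.

\begin{lemma}\label{indep}
Let $\xi^1,\dots,\xi^m\in D_A$ be pairwise non-proportional. If
$\sum_ia_i\,\partial_kq(\xi^i)=0$ for all large $k$, then $a_1=\dots=a_m=0$.
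\end{lemma}

\begin{proof}
By \eqref{approx}, $\sum_ia_i\beta_k(\xi^i)\to0$ as $k\to\infty$. Each
polynomial $\beta$ in our list occurs infinitely often, so
$\sum_ia_i\beta(\xi^i)=0$ for each of them. Choose a finitely supported
rational functional $\ell$, of norm at most $1$, which vanishes at none of the
nonzero vectors $\xi^i$ and $\xi^i\pm\xi^j$ $(i\ne j)$. The numbers
$\ell(\xi^i)^2$ are then distinct and nonzero. Taking
$\beta=\ell,\ell^3,\dots,\ell^{2m-1}$ gives a nonsingular Vandermonde system
for the $a_i$.
\end{proof}

\begin{lemma}\label{curve}
Let $I$ be a compact interval, and let $\xi:I\to D_A$ be a nonconstant map
with $|\xi(s)-\xi(t)|\le C|s-t|^{1/2}$. Then there is an $N$ with the following
property. If $y$ is a bounded sequence with $y_1=\dots=y_N=0$, and
\begin{equation}\label{relation}
 \sum_{k=1}^\infty w_ky_k\,\partial_kq(\xi(t))=0\qquad\text{for all }t\in I,
\end{equation}
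then $y=0$.
\end{lemma}

\begin{proof}
Fix $t_1,t_2\in I$ with $\zeta=\xi(t_2)-\xi(t_1)\ne0$. If $\zeta_i$ is the
first nonzero coordinate of $\zeta$, then
$u_n(\zeta)=n^{-i}(\zeta_i+O(1/n))$. So we can choose $N$ such that every
$n>N$ satisfies
\begin{equation}\label{large}
 |u_n(\zeta)|\ge n^{-n},\qquad n\ge2(4+6A),\qquad n/\pi-2>C^2|I| .
\end{equation}

Suppose that $y\ne0$ is as in the statement, and put
$\alpha_k=\gamma_kw_ky_k$. Then \eqref{relation} reads
$\sum_k\alpha_kG_k(\xi(t))=0$. Since $K_k\alpha_k=\gamma_k^2y_k\to0$, there is
an index $n$ at which $K_n|\alpha_n|$ is greatest, and necessarily $n>N$.
Rescaling $y$, we may assume that
\[
 \alpha_n=1,\qquad |\alpha_k|\le K_n/K_k\quad\text{for all }k .
\]

We treat the terms before and after the $n$th separately. By Lemma \ref{lemq}
each $G_k$ is $2/\gamma_k$-Lipschitz on $\Sph$. Hence, by \eqref{growth},
\[
 \Phi=\beta_n+\sum_{k<n}\alpha_kG_k
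\]
is $\Lambda_n$-Lipschitz on $\Sph$. For the later terms we have
$\sum_{k>n}K_n/K_k\le2/n^2$, and $|G_k|\le2+2A$ on $D_A$ by \eqref{approx}.
Applying \eqref{approx} also to the $n$th term, we obtain, for all $t\in I$,
\[
 \Bigl|\frac1n\sin\bigl(L_nu_n(\xi(t))\bigr)+\Phi(\xi(t))\Bigr|
 \le\frac{2A}{K_n}+\frac{2(2+2A)}{n^2}\le\frac{4+6A}{n^2}\le\frac1{2n}.
\]
Therefore, if the sine equals $1$ at $s$ and $-1$ at $t$, then
\[
 \frac1n\le|\Phi(\xi(s))-\Phi(\xi(t))|\le C\Lambda_n|s-t|^{1/2},
\]
so that $|s-t|\ge(Cn\Lambda_n)^{-2}$.

On the other hand, the values of the continuous function $L_nu_n(\xi(t))$ at
$t_1$ and $t_2$ differ by at least $L_nn^{-n}=n^3\Lambda_n^2$. So there is an
increasing sequence of at least $n^3\Lambda_n^2/\pi-1$ points of $I$ at which
the sine is alternately $1$ and $-1$. Adding up the gaps between them,
\[
 |I|\ge\frac{n^3\Lambda_n^2/\pi-2}{(Cn\Lambda_n)^2}\ge\frac{n/\pi-2}{C^2}.
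\]
This contradicts \eqref{large}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The set $B_{\ell_2}$ is weakly compact in $c_0$, so $B_{c_0}+B_{\ell_2}$ is
closed, and $\nm\cdot_0$ is an equivalent norm. Its dual norm
$\nm f_1+\nm f_2$ is strictly convex, so $\nm\cdot_0$ is smooth. A functional
which attains its supremum on $B_{c_0}+B_{\ell_2}$ attains it on $B_{c_0}$.
Hence \emph{every support functional for $\nm\cdot_0$ is finitely supported.}
The norm \eqref{norm} is the case $v_k=e_k^*$ of \eqref{general}. It is
therefore equivalent to the usual norm, smooth and strictly convex.

\medskip\noindent\emph{Part (b).}
Let $f_1,\dots,f_m$ be pairwise non-proportional support functionals, at
$x_1,\dots,x_m$ say. By smoothness the $x_i$ are pairwise non-proportional. By
\eqref{inD} the vectors $\xi^i=\widehat{Wx_i}$ lie in a common set $D_A$.
Suppose that $\sum a_if_i=0$. Evaluating \eqref{decomp} at $e_k$ gives
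$w_k\sum_ia_i\partial_kq(\xi^i)=0$ for all large $k$. By Lemma \ref{indep},
all the $a_i$ vanish.

Now take nonzero cosets on $m$ different lines of $X/H$, with elements
$x_1,\dots,x_m$ of least norm. The support functionals at the $x_i$ lie in
$H^\perp$, and by strict convexity they are pairwise non-proportional. So they
are independent, and $m\le\dim H^\perp=n$.

\medskip\noindent\emph{Part (a).}
Let $Z\subset X$ be an infinite-dimensional closed subspace. Suppose that
$f,g\in Z^*$ are independent and that $f+tg\in\NA(Z)$ for every $t\in\R$. Put
$e_t=(f+tg)/\nm{f+tg}$, and choose a unit vector $x_t\in Z$ with $e_t(x_t)=1$.
Let $F_t\in X^*$ be a norm-preserving extension of $e_t$. It is the unique
support functional at $x_t$; in particular $x_s\ne x_t$ for $s\ne t$. Write
$F_t=F_t^0+W^*\nabla q(Wx_t)$ as in \eqref{decomp}.

For $m\in\N$, let $P_m$ be the set of $t$ such that $F_t^0$ is supported in
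$\{1,\dots,m\}$, $\nm{x_t}_\infty\le m$ and $|Wx_t|\ge1/m$. These sets cover
$\R$. By Baire's theorem there are an $m$ and a nondegenerate compact interval
$I$ such that $P=P_m\cap I$ is dense in $I$.

For $t\in P$ put $\xi(t)=\widehat{Wx_t}$. The map $\xi$ is injective, and by
\eqref{inD} it takes its values in $D_{m^2}$. For $s,t\in P$, \eqref{mono2}
gives
\[
 \frac1{2m}|\xi(s)-\xi(t)|^2\le(F_s-F_t)(x_s-x_t)=(e_s-e_t)(x_s-x_t)
 \le2\nm{e_s-e_t}.
\]
Since $t\mapsto e_t$ is Lipschitz on $I$, the map $\xi$ extends to a
nonconstant map $I\to D_{m^2}$ which is H\"older of exponent $\frac12$. Let
$N$ be given by Lemma \ref{curve}; we may assume $N\ge m$.

As $Z$ is infinite-dimensional, it contains a vector $y\ne0$ with
\[
 f(y)=g(y)=0,\qquad y_1=\dots=y_N=0 .
\]
For $t\in P$ we have $F_t(y)=0$ and $F_t^0(y)=0$, so
$\ip{\nabla q(\xi(t))}{Wy}=0$. By continuity this holds for all $t\in I$. It
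is the relation \eqref{relation}, so $y=0$, a contradiction. Hence $\NA(Z)$
contains no two-dimensional subspace.

Finally, suppose that $H$ is proximinal in $X$, has infinite dimension, and
has codimension at least $2$, finite or infinite. Then $H$ is closed. Choose
$Z\supset H$ with $\dim Z/H=2$. Then $Z$ is closed and $H$ is proximinal in
$Z$, so the annihilator of $H$ in $Z^*$ is a two-dimensional subspace of
$\NA(Z)$. We have just seen that this is impossible. So a proximinal subspace
is either finite-dimensional or the kernel of a bounded functional, which must
then attain its norm. Conversely, all such subspaces are proximinal. \qed

\section{Proof of Theorem \ref{ext}}\label{secext}

Let $\Omega=\{-1,1\}^\N$, with its usual probability $\Prob$. Let $r_j$ be the
$j$th coordinate, and let $\tau_j:\Omega\to\Omega$ change the sign of that
coordinate. Let $Y$ be $c_0$ in case (a), and $L_1(\Omega)\cong L_1[0,1]$ in
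case (b). Fix an embedding $J:Y\to X$, scaled so that $\nm{Jy}_X\ge6\nm y_Y$.
Let $\nm\cdot_0$ now be the equivalent norm on $X$ whose unit ball is the
closure of $J(B_Y)+B_X$.

\begin{lemma}\label{base}
Suppose that $f$ attains its norm for $\nm\cdot_0$, and let $\varphi=J^*f$. If
$Y=c_0$, then $\varphi$ is finitely supported. If $Y=L_1$, then $\varphi$ is
constant on a set of positive measure.
\end{lemma}

\begin{proof}
We may assume $\varphi\ne0$. The dual norm of $f$ is
$\nm\varphi+\nm f_{X^*}$. It is attained at a point $\lim(Jy_n+z_n)$ with
$y_n\in B_Y$ and $z_n\in B_X$, so $\varphi(y_n)\to\nm\varphi$. There is an $m$
such that, for all $n\ge m$, we have $\nm{Jy_n-Jy_m}_X\le3$, and hence
$\nm{y_n-y_m}_Y\le\frac12$.

If $Y=c_0$, then $|y_n(j)|\to1$ whenever $\varphi_j\ne0$. So
$|y_m(j)|\ge\frac12$ for all such $j$, and there are only finitely many of
them. If $Y=L_1$, put $E_\eta=\{|\varphi|>\nm\varphi-\eta\}$. For each
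$\eta>0$ we have $\int_{E_\eta}|y_n|\to1$, so $\int_{E_\eta}|y_m|\ge\frac12$.
Letting $\eta\to0$ shows that $\{|\varphi|=\nm\varphi\}$ has positive measure.
\end{proof}

Define uniformly bounded operators $R_j:X^*\to L_1(\Omega)$ as follows, where
$\varphi=J^*f$:
\[
 R_jf=\varphi_j\cdot\mathbf 1\quad(Y=c_0),\qquad
 R_jf=\tfrac12(\varphi-\varphi\circ\tau_j)\quad(Y=L_1).
\]
For every $f$ we have $\nm{R_jf}_1\to0$. In the second case this follows by
approximating $\varphi$ in $L_1$ by functions of finitely many coordinates.
For the same reason, $\Prob(E\setminus\tau_jE)\to0$ for every measurable $E$.
By the Hahn--Banach theorem there are $g_j\in B_{X^*}$ with $J^*g_j=e_j^*$ in
the first case, and $J^*g_j=r_j$ in the second. Then
\[
 |R_jg_j|=1,\qquad R_jg_i=0\quad(i\ne j).
\]

Say that $f$ is \emph{flat on} $E\subset\Omega$ if
$\Prob(E\cap\{R_jf\ne0\})\to0$. The functionals flat on $E$ form a vector
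space. If $Y=L_1$ and $\varphi$ is constant on $E$, then $R_jf$ vanishes on
$E\cap\tau_jE$, so $f$ is flat on $E$. Thus, by Lemma \ref{base}, every
support functional for $\nm\cdot_0$ is flat on some set of positive measure.
If $Y=c_0$, it is flat on $\Omega$.

\begin{lemma}\label{transversal}
There is a bounded sequence $(v_k)$ in $X^*$, separating points, such that the
operator $W$ of \eqref{general} has the following property: if $t\in\ell_2$
and $W^*t$ is flat on a set of positive measure, then $t=0$.
\end{lemma}

\begin{proof}
Let $(d_k)$ list a countable separating subset of $B_{X^*}$, each member
infinitely often. By dominated convergence,
\[
 \rho_j=\sum_kw_k\nm{R_jd_k}_1\longrightarrow0 .
\]
Put $c_j=\sqrt{\rho_j}+1/j$. Choose disjoint infinite sets $N_k\subset\N$ with
$\sum_{j\in N_k}c_j\le1/k$, and let
\[
 v_k=d_k+\sum_{j\in N_k}c_jg_j .
\]
Every $d_l$ is a limit of some of the $v_k$, so the $v_k$ separate points. Let
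$F=W^*t=\sum_lw_lt_lv_l$, and suppose that $t_k\ne0$. For $j\in N_k$,
\[
 R_jF=w_kt_kc_j\,R_jg_j+\sum_lw_lt_l\,R_jd_l .
\]
The first term has constant modulus $w_k|t_k|c_j$, and the second has
$L_1$-norm at most $|t|\rho_j$. By Markov's inequality,
\[
 \Prob(R_jF=0)\le\frac{|t|\sqrt{\rho_j}}{w_k|t_k|}\longrightarrow0
 \qquad(j\to\infty,\ j\in N_k).
\]
So $F$ is not flat on any set of positive measure.
\end{proof}

Give $X$ the norm \eqref{general}, with these $v_k$. Let $f_1,\dots,f_m$ be
support functionals at pairwise non-proportional points $x_1,\dots,x_m$.
Suppose that their parts $f_i^0$ in \eqref{decomp} are all flat on one set $E$
of positive measure. Then the $f_i$ are independent. For if $\sum a_if_i=0$,
then
\[
 W^*\Bigl(\sum a_i\nabla q(Wx_i)\Bigr)=-\sum a_if_i^0
\]
is flat on $E$. So $\sum a_i\nabla q(Wx_i)=0$ by Lemma \ref{transversal}, and
all the $a_i$ vanish by \eqref{inD} and Lemma \ref{indep}. Taking $E=\Omega$
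proves (a).

For (b), suppose that a subspace $V\subset X^*$ of finite dimension $d$
contains support functionals $f_i$ at uncountably many pairwise
non-proportional points. Each $f_i^0$ is flat on a set $E_i$ of positive
measure. For some $\delta>0$, infinitely many of the $E_i$ have measure at
least $\delta$. Take more than $d/\delta$ of these. The sum of their
indicators has integral greater than $d$, so some $d+1$ of them meet in a set
of positive measure. The corresponding $d+1$ members of $V$ are independent,
which is absurd.

Lastly, in either case, suppose that $V\subset\NA(X)$ is two-dimensional. Its
unit circle is covered by the closed sets $\{f\in V:\nm f=f(x)=1\}$, where
$\nm x=1$. By strict convexity these are disjoint. By (a) or (b), only
countably many are nonempty. At least two are nonempty, since $f$ and $-f$ lie
in different ones. But by Sierpi\'nski's theorem \cite[6.1.27]{E}, a compact
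connected Hausdorff space has no such partition. So the norm is a Read norm.
\qed

\section{Using the Radon--Nikod\'ym property}\label{secrnp}

In this section $X$ has the Radon--Nikod\'ym property, and $B^{**}$ is the
unit ball of $X^{**}$. We need Stegall's variational principle \cite{St}: if
$D\subset X$ is nonempty, closed, bounded and convex, and $\phi:D\to\R$ is
lower semicontinuous and bounded below, then there are $f\in X^*$ of
arbitrarily small norm for which $f-\phi$ has a strong maximum on $D$. (That
is, all maximizing sequences converge to one point.)

A \emph{slice} of a weak-* compact convex set $C\subset X^{**}$ will mean a
set $\{z\in C:z(f)\ge c\}$, where $f\in X^*$ and $c<\sup_Cf$. Call a slice
\emph{remote} if it lies at positive distance from $X$.

\begin{lemma}\label{slice}
Let $C\subset B^{**}$ be nonempty, weak-* compact and convex, and let
$\varepsilon>0$. Then $C$ has a slice which is either remote or contained in
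$x+\varepsilon B^{**}$ for some $x\in X$.
\end{lemma}

\begin{proof}
Apply Stegall's principle to $\phi(x)=\dist(x,C)$ on $2B_X$. We get an $f$
with $\nm f\le1$ such that $f-\phi$ has a strong maximum, at $x_0$ say. Put
$\sigma=\sup_Cf$; then $f-\phi\le\sigma$. So there is
$0<\eta<\min(1,\varepsilon/2)$ such that
\[
 x\in2B_X,\quad f(x)-\phi(x)>\sigma-3\eta\quad\Longrightarrow\quad
 \nm{x-x_0}\le\varepsilon/2 .
\]
The set $C'=\{z\in C:\dist(z,X)<\eta\}$ is convex. If it is not weak-* dense
in $C$, then some slice misses it, and that slice is remote.

Suppose it is dense. Let $z\in C'$ with $z(f)>\sigma-\eta$, and take $x\in X$
with $\nm{z-x}<\eta$. The implication above applies to $x$, so
$z\in x_0+\varepsilon B^{**}$. This ball is weak-* closed, so by density it
contains the relatively open set $\{z\in C:z(f)>\sigma-\eta\}$. Hence it
contains a slice.
\end{proof}

Fix $n$. For $T=(f_1,\dots,f_n)\in(X^*)^n$ and $a\in\R^n$, write
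$T_a=\sum a_if_i$.

\begin{lemma}\label{avoid}
If $\Sigma\subset B^{**}$ is a remote slice, then
\[
 O(\Sigma)=\bigl\{T:\ \sup\nolimits_\Sigma T_a<\nm{T_a}\text{ for all }a\ne0\bigr\}
\]
is open and dense in $(X^*)^n$.
\end{lemma}

\begin{proof}
By homogeneity, we need only impose the inequality on the $2n$ faces
$\{a:\nm a_\infty=1,\ a_i=\theta\}$ of the cube, where $\theta=\pm1$. Each
face is compact, and so defines an open set of $T$. It is enough to show that
each of these open sets is dense.

Fix $T$, $i$, $\theta$ and $\tau>0$, and let $0<\delta<\dist(\Sigma,X)$. By
compactness of the cube there is a finite set $F\subset B_X$ with
\[
 \max\nolimits_FT_a>\nm{T_a}-\tau\delta\qquad(\nm a_\infty\le1).
\]
The weak-* compact convex set $\Sigma+\delta B^{**}$ misses the
finite-dimensional span of $F$. Separating them, we find $v\in X^*$ with
$\nm v=1$, $v=0$ on $F$, and $v\ge\delta$ on $\Sigma$. Form $T'$ by replacing
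$f_i$ with $f_i-\theta\tau v$. On the given face $T'_a=T_a-\tau v$, so
\[
 \sup\nolimits_\Sigma T'_a\le\nm{T_a}-\tau\delta<\max\nolimits_FT_a
 =\max\nolimits_FT'_a\le\nm{T'_a}.
\]
Since $\tau$ was arbitrary, the lemma follows.
\end{proof}

For each $m\in\N$ we now exhaust $B^{**}$ by transfinite induction. Put
$C_{m,0}=B^{**}$, and take intersections at limit ordinals. If $C_{m,\alpha}$
is nonempty, let $\Sigma_{m,\alpha}=\{z\in C_{m,\alpha}:z(f)\ge c\}$ be a
slice given by Lemma \ref{slice} with $\varepsilon=1/m$, and put
$C_{m,\alpha+1}=\{z\in C_{m,\alpha}:z(f)\le c\}$. The sets decrease strictly,
so they are eventually empty. For each pair $\lambda=(m,\alpha)$ such that
$\Sigma_\lambda$ is not remote, fix $x_\lambda\in X$ with
$\Sigma_\lambda\subset x_\lambda+m^{-1}B^{**}$.

There may be uncountably many slices, but each functional detects only
countably many. For $Q\subset X^*$, let $\Gamma(Q)$ be the set of pairs
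$(m,\alpha)$ such that
\[
 \sup\nolimits_{C_{m,\alpha+1}}f<\sup\nolimits_{C_{m,\alpha}}f
 \quad\text{for some }f\in Q,
\]
where $\sup\emptyset=-\infty$. For fixed $m$ and $f$, these drops correspond
to disjoint intervals of the extended real line. So $\Gamma(Q)$ is countable
if $Q$ is.

Call a countable rational subspace $Q\subset X^*$ \emph{saturated} if,
whenever $\lambda,\mu\in\Gamma(Q)$ and neither slice is remote, there is
$f\in Q$ with $\nm f\le1$ and $f(x_\lambda-x_\mu)=\nm{x_\lambda-x_\mu}$. The
union of an increasing sequence of saturated subspaces is saturated. By
repeatedly adjoining the required functionals, we see that every countable
subset of $X^*$ lies in a saturated subspace.

\begin{lemma}\label{closed}
Let $Q$ be saturated. Suppose that the coordinates of $T$ lie in the norm
closure of $Q$, and that $T\in O(\Sigma_\lambda)$ for every
$\lambda\in\Gamma(Q)$ with $\Sigma_\lambda$ remote. Then $T(B_X)$ is compact.
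\end{lemma}

\begin{proof}
We first show that, for every $z\in B^{**}$ and every $m$, there are
$(m,\alpha)\in\Gamma(Q)$ and $z_m\in\Sigma_{m,\alpha}$ such that $z_m=z$ on
$Q$. Consider the least ordinal whose set $C_{m,\cdot}$ has no element
agreeing with $z$ on $Q$. It is not $0$, and by compactness it is not a limit,
so it is $\alpha+1$ for some $\alpha$. Take $z_m\in C_{m,\alpha}$ agreeing
with $z$ on $Q$. Then $z_m\notin C_{m,\alpha+1}$, so
$z_m\in\Sigma_{m,\alpha}$. The image of $C_{m,\alpha+1}$ in $\R^Q$ is compact
and convex, and it misses $z|_Q$. So some finite linear combination $f$ of
members of $Q$ satisfies $z_m(f)>\sup_{C_{m,\alpha+1}}f$. We may make the
coefficients rational, so that $f\in Q$. Hence $(m,\alpha)\in\Gamma(Q)$, as
required.

The set $T^{**}(B^{**})\subset\R^n$ is compact and convex, and it contains the
convex set $T(B_X)$. So it suffices to show that each of its boundary points
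$T^{**}z$, where $z\in B^{**}$, belongs to $T(B_X)$. For such a point there is
$a\ne0$ with $z(T_a)=\nm{T_a}$.

Choose $\lambda_m=(m,\alpha_m)\in\Gamma(Q)$ and $z_m\in\Sigma_{\lambda_m}$ as
above. Then $T^{**}z_m=T^{**}z$, so $z_m(T_a)=\nm{T_a}$. By the hypothesis on
$T$, the slice $\Sigma_{\lambda_m}$ cannot be remote. Thus
$\nm{z_m-x_{\lambda_m}}\le1/m$. Since $z_m=z_l$ on $Q$, and $Q$ is saturated,
\[
 \nm{x_{\lambda_m}-x_{\lambda_l}}\le1/m+1/l .
\]
So $(x_{\lambda_m})$ converges to some $x\in X$. Then $z_m\to x$ in norm,
whence $x\in B_X$ and $Tx=T^{**}z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rnp}]
We show that $\mathcal G_n=\{T:T(B_X)\text{ is compact}\}$ is residual, using
the Banach--Mazur game. Two players alternately choose nonempty open sets
$U_1\supset V_1\supset U_2\supset\cdots$. A set is residual if the second
player has a strategy which forces $\bigcap V_k$ to lie in it
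\cite[8.33]{K}.

Given $U_k$, the second player picks $T^k\in U_k$, and a saturated subspace
$Q_k$ containing the coordinates of $T^k$ and all the earlier $Q_j$. She makes
a list of the countably many sets $O(\Sigma_\lambda)$ with
$\lambda\in\Gamma(Q_k)$ and $\Sigma_\lambda$ remote. By Lemma \ref{avoid}, she
can choose $V_k$ of diameter less than $1/k$, whose closure lies in $U_k$ and
in the first $k$ members of each of the $k$ lists made so far. Then
$\bigcap V_k$ consists of the single point $T=\lim T^k$. This $T$ satisfies
the hypotheses of Lemma \ref{closed} with $Q=\bigcup Q_k$. So $\mathcal G_n$
is residual.

The surjective $T$ form a dense open set. If $T\in\mathcal G_n$ is onto, then
the image of $B_X$ in $X/\ker T$ is closed, so it is the whole closed unit
ball. Thus every coset has an element of least norm, and $\ker T$ is
proximinal.

Finally, the projections $(X^*)^\N\to(X^*)^n$ are continuous and open, so
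residual sets have residual preimages. By Baire's theorem there is therefore a
sequence $(f_i)$ in $X^*$ such that, for every $n$, the operator
$(f_1,\dots,f_n)$ is onto and has proximinal kernel. The span of this sequence
is an infinite-dimensional subspace of $\NA(X)$.
\end{proof}

\end{document}
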